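# A two-row proof of the tableau formula for the multispecies zero range process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer, Mandelshtam and Martin expressed the stationary distribution of the multispecies totally asymmetric zero range process on a ring as a sum over tableaux, with a modified Macdonald polynomial as partition function. We give a short elementary proof, valid for all species multiplicities, all site rates and all $t\ge 0$. The weight of two consecutive rows of a tableau defines a matrix, and its commutator with the generator is a sum that telescopes to zero. In a supplement, the same telescoping proves their rate-symmetry theorem in the pathwise form that they left open for $t>0$.

## 1. The theorem and its history

Fix $n\ge1$, real numbers $x_1,\dots,x_n>0$ and $t\ge0$, and a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_N>0)$. The sites $S=\{1,\dots,n\}$ form a ring, so $s\pm1$ is taken modulo $n$. Inequalities between sites refer to the usual order on $1,\dots,n$. We write $[E]$ for the indicator of a statement $E$, and set $0^0=1$.

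**The process.** The multispecies totally asymmetric zero range process (mTAZRP) has $N$ particles, of species $\lambda_1,\dots,\lambda_N$. A configuration records the multiset of species at each site. List the particles at site $s$ in weakly decreasing order of species. The $m$-th of them jumps to $s+1$ at rate $x_s^{-1}t^{m-1}$. Let $\mathcal L$ denote the generator.

For a word $b\in S^k$, put $x^b=x_{b_1}\cdots x_{b_k}$. For $b\in S^N$, let $\operatorname{pr}(b)$ be the configuration with a particle of species $\lambda_i$ at site $b_i$ for each $i$.

**The tableaux.** Draw $\lambda$ as bottom-justified columns of heights $\lambda_1,\dots,\lambda_N$. There are $p=\lambda_1$ rows, and row $r$ has length $k_r=\#\{i:\lambda_i\ge r\}$. Thus $k_1=N$ and $k_{p+1}=0$. A *tableau* is any sequence of rows $\sigma=(\sigma^1,\dots,\sigma^p)$ with $\sigma^r\in S^{k_r}$.

For $u,v,w\in S$, let $Q(u,v,w)=1$ if
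$$u<v<w,\qquad v<w<u,\qquad w<u<v,\qquad\text{or}\qquad u=v\ne w,$$
and let $Q(u,v,w)=0$ otherwise. (This is the "counterclockwise" rule of [AMM2, §3]. The list displayed there misprints the third case.) Define
$$\operatorname{quinv}(\sigma)=\sum_{r=1}^p\ \sum_{1\le i<j\le k_r}Q(\sigma^{r+1}_i,\sigma^r_i,\sigma^r_j),$$
where the summand means $[\sigma^r_i<\sigma^r_j]$ if the entry $\sigma_i^{r+1}$ does not exist. The weight of $\sigma$ is
$$\operatorname{wt}(\sigma)=x^{\sigma^1}\cdots x^{\sigma^p}\,t^{\operatorname{quinv}(\sigma)}.$$

**Theorem 1** ([AMM2, Theorem 1.1]). *The mTAZRP has a unique stationary distribution. It gives the configuration $\omega$ the probability*
$$\frac1Z\sum_{\sigma:\ \operatorname{pr}(\sigma^1)=\omega}\operatorname{wt}(\sigma),\qquad Z=\widetilde H_\lambda(x_1,\dots,x_n;1,t),$$
*where $\widetilde H_\lambda$ is the modified Macdonald polynomial.*

### Previous proofs

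The original proof [AMM2] follows the strategy of Ferrari and Martin [FM] and lifts the process to a Markov chain on tableaux. It constructs ringing paths and their inverses, computes the change of quinv along them, and proves that the lifted chain is irreducible. When $\lambda$ has repeated parts, the transitions must be corrected by products of column-swapping operators. The properties of those operators and the value of $Z$ come from the companion paper [AMM1].

Aggarwal, Nicoletti and Petrov [ANP] obtain the stationary measure from commuting transfer matrices, by a method that also covers other models. They use the Yang–Baxter equation for fused coloured vertex weights, a limit with infinitely many arrows of one colour, and a continuous-time limit. They match their formula with that of [AMM2] when there is at most one particle of each species.

Related work includes matrix product formulas for a wider family of zero range processes [KO], and a different lifted chain at $t=0$ [MS].

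### What is new

We deduce Theorem 1 from two short lemmas about one finite matrix $T$ with monomial entries:

1. $T$ commutes with the generator for labelled particles.
2. $T$ preserves symmetry of a function in two adjacent variables.

The simplification comes from labelling the particles and comparing two rows of *equal* length. The commutator then telescopes, and the second lemma accounts for all shapes and multiplicities. No chain on tableaux, Yang–Baxter equation, fusion or limit is needed.

We use no result from the papers above. Two textbook facts enter at the very end, and serve only to identify $Z$ with $\widetilde H_\lambda$.

Several ideas have antecedents. Building stationary measures by intertwining generators is the approach of [AAMP], and commuting transfer matrices are central to [ANP]. The increments (3) and the telescoping sum in Lemma 1 have counterparts in the balance computation of [AMM2]. The involution in Lemma 2 is a two-row relative of the column swaps of [AMM1].

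## 2. Proof of Theorem 1

### 2.1 Labelled particles

Let $F_k$ be the space of real functions on $S^k$. For $m\le k$, identify $F_m$ with the functions in $F_k$ that depend only on the first $m$ variables. In particular, $F_0$ consists of the constants.

Regard $a\in S^k$ as the positions of particles labelled $1,\dots,k$, where smaller labels have priority. Write $a\pm e_i$ for the word with $a_i$ replaced by $a_i\pm1$, and define
$$(Lf)(a)=\sum_{i=1}^k\rho_i(a)\bigl(f(a+e_i)-f(a)\bigr),\qquad \rho_i(a)=x_{a_i}^{-1}\,t^{\#\{j<i:\ a_j=a_i\}}.$$
The rate $\rho_i$ depends only on $a_1,\dots,a_i$. Hence $L$ is compatible with the inclusions $F_m\subseteq F_k$, and it vanishes on $F_0$.

Since $\lambda$ is weakly decreasing, ordering the particles at a site by label also orders them by species. So for every function $\phi$ of configurations,
$$L(\phi\circ\operatorname{pr})=(\mathcal L\phi)\circ\operatorname{pr}. \tag{1}$$

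### 2.2 The two-row matrix

For $a,b\in S^k$, thought of as an upper and a lower row, put
$$I(a,b)=\sum_{i<j}Q(a_i,b_i,b_j),\qquad T_k(a,b)=x^b\,t^{I(a,b)}.$$
The matrix $T=T_k$ acts on $F_k$ by $(Tf)(a)=\sum_bT(a,b)f(b)$. Note that **$T(a,b)$ does not depend on $a_k$.**

Inspecting the possible orders of $u,v,w$ gives
$$Q(u,v,w)=[v<w]+[w<u]-[v<u]. \tag{2}$$
Equivalently,
$$Q(u,v,w)=\Bigl\lceil\frac{w-v}n\Bigr\rceil+\Bigl\lceil\frac{u-w}n\Bigr\rceil-\Bigl\lceil\frac{u-v}n\Bigr\rceil .$$
This expression is $n$-periodic in each variable, and $\lceil (m+1)/n\rceil-\lceil m/n\rceil=[\,n\mid m\,]$. Therefore, on the ring,
$$\begin{aligned}
Q(u+1,v,w)-Q(u,v,w)&=[w=u]-[u=v],\\
Q(u,v-1,w)-Q(u,v,w)&=[w=v]-[u=v],\\
Q(u,v,w-1)-Q(u,v,w)&=[u=w]-[v=w-1].
\end{aligned}\tag{3}$$

**Lemma 1.** *$LT=TL$ on $F_k$.*

*Proof.* The entries of both sides are polynomials in $t$, so we may assume $t>0$. Let $R(a)=\sum_i\rho_i(a)$ be the total jump rate. Comparing $(a,b)$ entries, we must show that
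$$\sum_{i=1}^k\Bigl(\rho_i(a)\,T(a+e_i,b)-\rho_i(b-e_i)\,T(a,b-e_i)\Bigr)=\bigl(R(a)-R(b)\bigr)\,T(a,b). \tag{4}$$

Put $\varepsilon_i=(k-i)[a_i=b_i]$. By (3),
$$\begin{aligned}
I(a+e_i,b)-I(a,b)&=\#\{j>i:b_j=a_i\}-\varepsilon_i,\\
I(a,b-e_i)-I(a,b)&=\#\{j>i:b_j=b_i\}-\varepsilon_i+\#\{j<i:a_j=b_i\}-\#\{j<i:b_j=b_i-1\}.
\end{aligned}$$
The last count cancels the power of $t$ in $\rho_i(b-e_i)$, and $x_{b_i-1}^{-1}\,x^{b-e_i}=x_{b_i}^{-1}\,x^b$. Setting
$$d_i(s)=x_s^{-1}\,t^{\#\{j<i:\ a_j=s\}+\#\{j>i:\ b_j=s\}},$$
we find that the $i$-th summand in (4) equals
$$t^{-\varepsilon_i}\bigl(d_i(a_i)-d_i(b_i)\bigr)\,T(a,b).$$
The factor $t^{-\varepsilon_i}$ can be dropped: if $\varepsilon_i\neq0$, then $a_i=b_i$ and the bracket vanishes.

Adding a particle to a site $s$ that already holds $m$ particles raises the total rate by $x_s^{-1}t^m$, whatever the labels are. So $d_i(s)$ is the increase in total rate when a particle at $s$ is added to particles at $a_1,\dots,a_{i-1},b_{i+1},\dots,b_k$. Hence
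$$d_i(a_i)-d_i(b_i)=R(a_1,\dots,a_i,b_{i+1},\dots,b_k)-R(a_1,\dots,a_{i-1},b_i,\dots,b_k).$$
The sum over $i$ telescopes to $R(a)-R(b)$, which proves (4). ∎

**Lemma 2.** *If $f\in F_k$ is symmetric in the variables $i$ and $i+1$, then so is $Tf$.*

*Proof.* Let a bar denote the exchange of letters $i$ and $i+1$ of a word, and fix $a$. It suffices to find an involution $b\mapsto b^*\in\{b,\bar b\}$ with $I(a,b)=I(\bar a,b^*)$.

Write $u=a_i$, $u'=a_{i+1}$ and $g(s)=[s<u]-[s<u']$. By (2), for all sites $y,z$,
$$Q(u,y,z)-Q(u',y,z)=g(z)-g(y). \tag{5}$$
Given $b$, write $v=b_i$ and $w=b_{i+1}$. Set $b^*=b$ if $g(v)=g(w)$, and $b^*=\bar b$ otherwise. This is an involution.

If $g(v)=g(w)$, then (5) gives
$$I(a,b)-I(\bar a,b)=\sum_{j>i}\bigl(g(b_j)-g(v)\bigr)-\sum_{j>i+1}\bigl(g(b_j)-g(w)\bigr)=0.$$

If $g(v)\ne g(w)$, then $v\ne w$. Since $Q$ takes only the values $0$ and $1$, equations (5) and (2) give
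$$Q(u,v,w)=1-Q(u',v,w)=Q(u',w,v).$$
So the pair $(i,i+1)$ contributes equally to $I(a,b)$ and $I(\bar a,\bar b)$. The contributions of the other pairs are merely permuted. ∎

### 2.3 Stacking the rows

Let $\phi$ be a function of configurations, and define
$$f_1=\phi\circ\operatorname{pr},\qquad f_{r+1}=T_{k_r}f_r\quad(1\le r\le p).$$
We claim that $f_r\in F_{k_r}$, so that the recursion makes sense, and that $f_r$ is symmetric in any two variables $i,j\le k_r$ with $\lambda_i=\lambda_j$.

This is clear for $r=1$. If it holds for $r$, then $f_{r+1}$ has the same symmetries by Lemma 2, because equal parts of $\lambda$ are consecutive. The variables $i$ with $k_{r+1}<i\le k_r$, if there are any, all have $\lambda_i=r$. The function $f_{r+1}$ is symmetric in them and does not depend on the last one. It therefore depends on none of them, which proves the claim.

We may thus set those variables equal to $1$:
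$$f_{r+1}(a)=\sum_{b\in S^{k_r}}T_{k_r}\bigl((a,1,\dots,1),\,b\bigr)\,f_r(b)\qquad(a\in S^{k_{r+1}}).$$
By (2), $Q(1,v,w)=[v<w]$, which is exactly the rule for a missing upper entry in quinv. Iterating, we see that the constant $f_{p+1}\in F_0$ is
$$T_{k_p}\cdots T_{k_1}(\phi\circ\operatorname{pr})=\sum_\sigma\operatorname{wt}(\sigma)\,\phi(\operatorname{pr}\sigma^1). \tag{6}$$

Apply (6) to $\mathcal L\phi$. Lemma 1 gives $T_{k_r}Lf_r=Lf_{r+1}$ for each $r$, so by (1),
$$\sum_\sigma\operatorname{wt}(\sigma)\,(\mathcal L\phi)(\operatorname{pr}\sigma^1)=T_{k_p}\cdots T_{k_1}Lf_1=Lf_{p+1}=0 .$$
Since $\phi$ is arbitrary, the weights in Theorem 1 form a stationary measure. Its total mass is positive, because a constant tableau has quinv equal to $0$.

The first particle at a site always has positive jump rate, even when $t=0$. By emptying the sites $1,\dots,n-1$ in turn, every configuration leads to the one with all particles at $n$. So the chain has exactly one closed class, and its stationary distribution is unique.

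### 2.4 The partition function

By Lemma 2, $T_k1$ is symmetric in all its variables. It does not depend on the last one, so it is a constant $Z_k$. Taking $\phi=1$ in (6) shows that the total mass is $Z=\prod_rZ_{k_r}$.

Evaluate $T_k1$ at $a=(1,\dots,1)$. The inversion generating function of the rearrangements of a word is a $t$-multinomial coefficient [St, §1.7], so
$$Z_k=\sum_{b\in S^k}x^b\,t^{\#\{i<j:\ b_i<b_j\}}
=(t;t)_k\sum_{m_1+\dots+m_n=k}\ \prod_{s=1}^n\frac{x_s^{m_s}}{(t;t)_{m_s}}
=(t;t)_k\,h_k\!\left[\frac X{1-t}\right].$$
Here $(t;t)_k=\prod_{i=1}^k(1-t^i)$ and $X=x_1+\dots+x_n$. The last brackets denote plethystic substitution, and all expressions are read as polynomials in $t$.

The product $\prod_rZ_{k_r}$ is the classical value of $\widetilde H_\lambda$ at $q=1$. We recall why. By definition,
$$\widetilde H_\lambda(X;q,t)=t^{\sum_r\binom{k_r}2}\,J_\lambda\!\left[\frac X{1-t^{-1}};\,q,\,t^{-1}\right],$$
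where $J_\lambda$ is Macdonald's integral form. At $q=1$ one has $J_\lambda(X;1,t)=\prod_r(t;t)_{k_r}\,e_{k_r}(X)$, with $e_k$ now the elementary symmetric function [Mac, Ch. VI, (4.14) and §8]. Finally,
$$t^{\binom k2}(t^{-1};t^{-1})_k=(-t)^{-k}(t;t)_k,\qquad e_k\!\left[\frac X{1-t^{-1}}\right]=(-t)^k\,h_k\!\left[\frac X{1-t}\right].$$
Hence $\widetilde H_\lambda(X;1,t)=\prod_rZ_{k_r}=Z$. This completes the proof of Theorem 1. ∎

## 3. Supplement: symmetry in the site rates

This section is not needed for Theorem 1. It shows that the same telescoping also gives the second headline result of [AMM2], in a stronger form.

**Theorem 2.** *Let $t\ge0$ and $1\le\ell<n$. Start the mTAZRP from a configuration in which the sites $\ell+1,\dots,n$ are empty. Then the law of the trajectory restricted to the sites $1,\dots,\ell$ is symmetric in $x_{\ell+1},\dots,x_n$. The same symmetry holds for the stationary distribution restricted to the sites $1,\dots,\ell$.*

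The stationary statement is [AMM2, Theorem 1.2], proved there using the symmetry of LLT polynomials. The pathwise statement is proved there for $t=0$ and posed as an open problem for $t>0$.

The matrix $K$ below is a multispecies version of the swap operator of Petrov [P]; see also [PS] for its intertwining property with one species. Its entries are a degeneration of the stochastic weights of [KMMO]. We verify what we need directly.

*Proof.* It suffices to exchange $x_s$ and $x_{s+1}$ for some $s$ with $\ell<s<n$; in particular $n\ge3$. We work with labelled particles on $S^N$. Let $L'$ be the generator after the exchange, and put
$$\mu=x_s^{-1},\qquad \nu=x_{s+1}^{-1},\qquad \alpha=\nu/\mu,\qquad \langle m\rangle=1+t+\dots+t^{m-1}.$$
For a set $A$ of labels, let $A_{<i}$ be the *number* of its elements smaller than $i$, and similarly for the other inequalities.

**The swap matrix.** Go through the particles at $s+1$ in increasing order of label. Each one stays with weight $\alpha t^m$ or moves back to $s$ with weight $1-\alpha t^m$, where $m$ is the number moved so far. This defines a matrix $K$ with $K1=1$. Its entries need not be nonnegative.

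The weight with which a set $M$ moves and the complementary set $C$ stays is
$$W(M,C)=\prod_{m=0}^{|M|-1}(1-\alpha t^m)\prod_{j\in C}\alpha\,t^{M_{<j}}.$$
For $i\notin M\cup C$, it follows that
$$\begin{aligned}
\mu\,W(M,C\cup\{i\})&=\nu\,t^{M_{<i}}\,W(M,C),\\
W(M\cup\{i\},C)&=(1-\alpha t^{|M|})\,t^{C_{>i}}\,W(M,C).
\end{aligned}\tag{7}$$

**The identity $LK=KL'$.** Jumps out of sites other than $s$ and $s+1$ do not change the content of $s+1$, and $K$ does not change their rates. That part of the generator therefore commutes with $K$.

For the remaining part, start with label sets $A$ at $s$ and $B$ at $s+1$. Let $M$ and $C$ be the sets of members of $B$ that end at $s$ and at $s+1$, respectively. There are three kinds of final state.

*(a) Some $i\in B$ ends at $s+2$.* The entries of $LK$ and $KL'$ are
$$\nu\,t^{M_{<i}+C_{<i}}\,W(M,C)\qquad\text{and}\qquad W(M,C\cup\{i\})\,\mu\,t^{C_{<i}}.$$
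They agree by (7).

*(b) Some $i\in A$ ends at $s+1$.* The entries are
$$\mu\,t^{A_{<i}}\,W(M,C\cup\{i\})\qquad\text{and}\qquad W(M,C)\,\nu\,t^{A_{<i}+M_{<i}}.$$
They also agree by (7).

*(c) The final sets are $A\cup M$ and $C$, with $M\cup C=B$.* Writing $W=W(M,C)$, the entries are
$$\sum_{i\in A}\mu\,t^{A_{<i}}\,W(M\cup\{i\},C)-\bigl(\mu\langle|A|\rangle+\nu\langle|M|+|C|\rangle\bigr)W$$
and
$$\sum_{i\in C}W(M\cup\{i\},C\setminus\{i\})\,\nu\,t^{A_{<i}+M_{<i}}-\bigl(\nu\langle|M|+|A|\rangle+\mu\langle|C|\rangle\bigr)W.$$
By (7) and the identity $\langle m+j\rangle=\langle m\rangle+t^m\langle j\rangle$, their difference is $(\mu-\nu t^{|M|})\,W$ times
$$\sum_{i=1}^N\bigl([i\in A]-[i\in C]\bigr)\,t^{A_{<i}+C_{>i}}-\langle|A|\rangle+\langle|C|\rangle .$$
The $i$-th summand equals $\langle A_{\le i}+C_{>i}\rangle-\langle A_{<i}+C_{\ge i}\rangle$, so this expression telescopes to zero. Thus $LK=KL'$.

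**Conclusion.** Let $G_1,\dots,G_m$ be the operators of multiplication by arbitrary functions of the configuration on the sites $1,\dots,\ell$. They commute with $K$. Since $K1=1$ and $e^{\tau L}K=Ke^{\tau L'}$, for all $\tau_1,\dots,\tau_m\ge0$ we have
$$e^{\tau_1L}G_1\cdots e^{\tau_mL}G_m1=K\,e^{\tau_1L'}G_1\cdots e^{\tau_mL'}G_m1 .$$
Evaluate both sides at the initial state. It has no particle at $s+1$, so the leading $K$ acts trivially. The two restricted processes therefore have the same finite-dimensional distributions.

A finite continuous-time chain with a unique stationary distribution converges to it from every starting state. Taking $m=1$ and $\tau_1\to\infty$ gives the stationary statement. ∎

## References

[AAMP] C. Arita, A. Ayyer, K. Mallick and S. Prolhac, *Recursive structures in the multispecies TASEP*, J. Phys. A 44 (2011), 335004.

[AMM1] A. Ayyer, O. Mandelshtam and J. B. Martin, *Modified Macdonald polynomials and the multispecies zero-range process: I*, Algebraic Combinatorics 6 (2023), 243–284.

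[AMM2] A. Ayyer, O. Mandelshtam and J. B. Martin, *Modified Macdonald polynomials and the multispecies zero range process: II*, Math. Z. 308 (2024), article 31; arXiv:2209.09859.

[ANP] A. Aggarwal, M. Nicoletti and L. Petrov, *Colored interacting particle systems on the ring: stationary measures from Yang–Baxter equation*, arXiv:2309.11865.

[FM] P. A. Ferrari and J. B. Martin, *Stationary distributions of multi-type totally asymmetric exclusion processes*, Ann. Probab. 35 (2007), 807–832.

[KMMO] A. Kuniba, V. V. Mangazeev, S. Maruyama and M. Okado, *Stochastic $R$ matrix for $U_q(A_n^{(1)})$*, Nuclear Phys. B 913 (2016), 248–277.

[KO] A. Kuniba and M. Okado, *A $q$-boson representation of Zamolodchikov–Faddeev algebra for stochastic $R$ matrix of $U_q(A_n^{(1)})$*, Lett. Math. Phys. 107 (2017), 1111–1130.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

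[MS] O. Mandelshtam and T. Scrimshaw, *Twisted multiline queues for the steady states of TASEP and TAZRP*, arXiv:2410.21781.

[P] L. Petrov, *Parameter permutation symmetry in particle systems and random polymers*, SIGMA 17 (2021), 021.

[PS] L. Petrov and A. Saenz, *Rewriting history in integrable stochastic particle systems*, arXiv:2212.01643.

[St] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.
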